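# Exact Quantum Shell Dynamics and Vacuum Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve in closed form the Wheeler–DeWitt equation of a self-gravitating spherical wall between two vacua. With the null derivatives of the radius as canonical variables, the reduced action has two quadratic constraints and is regular on both horizons, for all signs in the matching condition. A linear canonical transformation turns the constraints into two independent inverted oscillators. The quantum constraints are then self-adjoint, and the physical states and their scattering matrix are explicit. The probability of nucleating a bubble, divided by the probability that the vacuum persists, is exactly $e^{-B/\hbar}$, where $B$ is the Coleman–De Luccia–Parke exponent. For two de Sitter vacua this holds at any tension and in both directions, and detailed balance is exact. We also obtain a tunneling wave function which is entire in the area, and an exact probability for decay induced by a deficit solid angle.

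## I. INTRODUCTION

A universe with several vacua passes from one to another by nucleating bubbles. If the wall is thin and spherical, its radius $R$ obeys the matching condition [1]

$$\beta_1-\beta_2=\kappa R,\qquad \beta_j=\sigma_j\sqrt{A_j+\dot R^2}.\tag{I.1}$$

Here $A_1$ and $A_2$ are the metric functions of the interior and the exterior, $\kappa=4\pi G\rho>0$ measures the tension $\rho$, and the dot is a proper time derivative. The sign $\sigma_j$ is positive if the radius increases along the outward normal.

Ansoldi, Aurilia, Balbinot and Spallucci [2], extending Ref. [3], derived a reparametrization invariant Lagrangian whose Hamiltonian constraint is eq. (I.1). They found three obstacles to making the constraint a Hermitian operator: the signs $\sigma_j$, non-locality, and factor ordering. They therefore worked in the WKB approximation. This gave the decay exponent of Coleman and De Luccia [4] and Parke [5] for $\sigma_1=\sigma_2$, and a different exponent for $\sigma_1=-\sigma_2$.

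The present situation is as follows. i) At the WKB level the sign problem is understood. The canonical method of Ref. [6] handles changes of sign [7] and gives the instanton exponent for all transitions between de Sitter spaces [8,9]. A recent formulation adapted to late times gives the same exponent [10]. ii) Beyond WKB much less is known. Dust shells have been solved with other Hamiltonians [11]. The geometrodynamical constraint, once squared, is a difference equation in the area, which Berezin, Boyarsky and Neronov [12] studied asymptotically for dust. The closest result is due to Coudarchet, Freivogel, Hassfeld and Hebecker [13]. They solve the difference equation of a bubble of nothing in a near-horizon approximation, fix an arbitrary periodic factor by WKB matching, and find a current through the horizon. They expect the same behavior for transitions between two de Sitter spaces. To our knowledge, no exact solution for a gravitating wall between two vacua has been given.

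The purpose of this paper is to give one. We construct self-adjoint constraints, find all their solutions and the physical inner product, and show that for every value of $\hbar$

$$\frac{\mathcal P(\text{vacuum}\to\text{expanding wall})}{\mathcal P(\text{vacuum}\to\text{same vacuum})}=e^{-B/\hbar},\tag{I.2}$$

with $B$ the exponent of Refs. [4,5]. This is a statement about the spherically symmetric model with vanishing mass parameters. The quantization lets $R^2$ range over the real line, and it represents the vacuum by the trajectory which reaches $R^2=0$ from below. These choices are part of the definition of the model.

Several ingredients come from elsewhere. Area and boost angle are known to be conjugate [14]. Phase space variables regular on horizons were used for shells in Refs. [15,16]. Conjugate null coordinates and inverted oscillators occur in black hole scattering [17], and the scattering matrix of one inverted oscillator is well known [18]. The new step is that the gravitating wall is exactly a pair of such oscillators, whose barrier exponents are the two bounce actions.

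In Section II we rewrite the reduced action in null variables, and in Section III we recover the matching condition. In Section IV we separate the constraints. Section V contains the quantization and Section VI the tunneling probabilities. Section VII states the limits of the result.

Technical steps are collected in four Appendices. Appendix A treats the physical states and asymptotic observables, Appendix B the scattering matrix, and Appendix C the area representation. Appendix D compares our exponent with earlier ones.

## II. THE ACTION IN NULL VARIABLES

On the two sides of the wall we take

$$ds_j^2=-A_j\,dt^2+\frac{dr^2}{A_j}+r^2d\Omega^2,\qquad A_j=k_j-h_jr^2,\qquad h_j=\frac{\Lambda_j}{3}.\tag{II.1}$$

A vacuum has $k_j=1$. We also allow $0<k_j<1$, which describes the deficit solid angle of a global monopole or a cloud of strings [19]. The tension is constant. We assume $h_1h_2\neq0$, and treat a flat side separately in Section VI.

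Our starting point is the Lagrangian of Ref. [2],

$$L_0=\frac RG\left[\beta_1-\beta_2-N\kappa R-\dot R\,(\eta_1-\eta_2)\right],\tag{II.2}$$

where $N$ is the lapse, $\beta_j^2=N^2A_j+\dot R^2$ and $\tanh\eta_j=\dot R/\beta_j$. Where $A_1,A_2>0$, its canonical form is $P\dot R-NH_0$, with

$$P=-\frac RG(\eta_1-\eta_2),\qquad H_0=\frac RG\left(\kappa R-\sqrt Q\right),\tag{II.3}$$

$$Q=A_1+A_2-2\sigma_1\sigma_2\sqrt{A_1A_2}\,\cosh\frac{GP}{R}.\tag{II.4}$$

The momentum is singular on the horizons, and each choice of signs needs its own chart.

We replace these charts by four real variables $u_j,v_j$, which will turn out to be $\beta_j\pm\dot R$ in the rest frame of the wall. Define

$$x_j=\frac{k_j-u_jv_j}{h_j},\qquad \Delta u=u_1-u_2,\qquad \Delta v=v_1-v_2,\tag{II.5}$$

so that $x_j$ is the squared radius seen from side $j$. Define also

$$\lambda_{1}=\frac{h_2-h_1+\kappa^2}{2\kappa},\qquad \lambda_2=\lambda_1-\kappa,\qquad x=\frac{\lambda_1x_1-\lambda_2x_2}{\kappa}.\tag{II.6}$$

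When $x_1=x_2$, their common value is $x=R^2$. The action which we shall quantize is

$$S=\int d\tau\left[\frac{u_1\dot v_1}{2Gh_1}-\frac{u_2\dot v_2}{2Gh_2}-NH-\mu C\right],\tag{II.7}$$

with multipliers $N,\mu$ and constraints

$$H=\frac{\kappa^2x-\Delta u\,\Delta v}{2G\kappa},\qquad C=x_1-x_2.\tag{II.8}$$

To compare it with eq. (II.2), put $A_j=u_jv_j$ and $\eta_j=\frac12\ln|u_j/v_j|$. Then $u_j\,dv_j=\frac12dA_j-A_j\,d\eta_j$, so in each quadrant

$$\frac{u_j\,dv_j}{2Gh_j}=-\frac{\eta_j}{2G}\,dx_j+\text{exact form}.\tag{II.9}$$

On $C=0$ the kinetic term is therefore $P\dot R$. In the static regions $u_j=\sigma_j\sqrt{A_j}\,e^{\eta_j}$ and $v_j=\sigma_j\sqrt{A_j}\,e^{-\eta_j}$. This gives $\Delta u\,\Delta v=Q$ and

$$H=\frac{\kappa R+\sqrt Q}{2\kappa R}\,H_0.\tag{II.10}$$

The factor equals one on the constraint surface, so even the lapse is unchanged. Thus eq. (II.7) extends the theory of Ref. [2] to a single phase space $\mathbb R^4$, on which both constraints are quadratic polynomials.

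## III. EQUATION OF MOTION

The nonvanishing Poisson brackets are

$$\{v_1,u_1\}=2Gh_1,\qquad \{v_2,u_2\}=-2Gh_2.\tag{III.1}$$

They give $\{C,u_j\}=-2Gu_j$ and $\{C,v_j\}=2Gv_j$. Hence $C$ generates a common boost of the two sides, and $\{C,H\}=0$. For $N=1$,

$$\dot x_1=\{x_1,H\}=\frac{u_1\Delta v-v_1\Delta u}{\kappa}.\tag{III.2}$$

On the constraint surface $\Delta u\,\Delta v=\kappa^2x$. Suppose that $\Delta u$ and $\Delta v$ are positive. A boost then sets $\Delta u=\Delta v=\kappa R$, and eq. (III.2) gives $\dot R=(u_j-v_j)/2$ for both $j$. With $\beta_j=(u_j+v_j)/2$ we obtain

$$\beta_j^2=A_j+\dot R^2,\qquad \beta_1-\beta_2=\kappa R.\tag{III.3}$$

This is eq. (I.1), with no restriction on the signs of $A_j$ or $\beta_j$.

The constraint surface has two other parts. If $\Delta u$ and $\Delta v$ are both negative, we get eq. (III.3) with $\kappa\to-\kappa$. We call this the mirror wall. It is already implicit in eq. (II.4), which depends only on the product $\sigma_1\sigma_2$. If $\Delta u$ and $\Delta v$ have opposite signs, then $x<0$ and there is no real wall.

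## IV. NORMAL MODES

Since $\lambda_1^2-\lambda_2^2=h_2-h_1$, we may define

$$\omega^2=h_1+\lambda_1^2=h_2+\lambda_2^2.\tag{IV.1}$$

We assume $\omega^2>0$ and take $\omega>0$. The assumption holds automatically if either side is de Sitter. For $k_j=1$ eq. (I.1) gives $\dot R^2=\omega^2R^2-1$, so it is just the condition that a classical wall exist.

Introduce the linear combinations

$$\begin{aligned}
\zeta_+&=(\omega+\lambda_2)u_1-(\omega+\lambda_1)u_2, &\quad \xi_+&=(\omega+\lambda_2)v_1-(\omega+\lambda_1)v_2,\\
\xi_-&=(\omega-\lambda_2)u_1-(\omega-\lambda_1)u_2, &\quad \zeta_-&=(\omega-\lambda_2)v_1-(\omega-\lambda_1)v_2,
\end{aligned}\tag{IV.2}$$

and the constants

$$d_\pm=4G\omega\kappa\,(\omega\pm\lambda_1)(\omega\pm\lambda_2),\qquad
c_\pm=\pm\kappa\left[(\omega\pm\lambda_1)k_2-(\omega\pm\lambda_2)k_1\right].\tag{IV.3}$$

Because $h_j=(\omega+\lambda_j)(\omega-\lambda_j)$, neither $d_+$ nor $d_-$ vanishes. The same factorization gives

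$$\begin{aligned}
\{\zeta_+,\zeta_-\}&=\{\xi_-,\xi_+\}=-2G\,(h_2h_1-h_1h_2)=0,\\
\{\zeta_\pm,\xi_\pm\}&=\mp2G\left[(\omega\pm\lambda_2)^2h_1-(\omega\pm\lambda_1)^2h_2\right]=d_\pm .
\end{aligned}\tag{IV.4}$$

The other brackets vanish trivially. We thus have two independent canonical pairs.

Next, for any $a$ and $b$,

$$(au_1-bu_2)(av_1-bv_2)=ab\,\Delta u\,\Delta v+(b-a)(bA_2-aA_1).\tag{IV.5}$$

Take $a=\omega\pm\lambda_2$ and $b=\omega\pm\lambda_1$. Then $b-a=\pm\kappa$, and $A_j=k_j-h_jx_j$ gives

$$bA_2-aA_1=bk_2-ak_1+ab\,(\omega C\mp\kappa x).$$

Equation (IV.5) becomes

$$E_\pm\equiv\frac{c_\pm-\xi_\pm\zeta_\pm}{d_\pm}=\frac{H}{2\omega}\mp\frac{C}{4G}.\tag{IV.6}$$

This identity holds on the whole phase space. The constraints $H=C=0$ are equivalent to $E_+=E_-=0$, and each $E_\pm$ is the Hamiltonian of an inverted oscillator.

The flow of $H=\omega(E_++E_-)$ is

$$\xi_\pm(\tau)=e^{\omega\tau}\xi_\pm,\qquad \zeta_\pm(\tau)=e^{-\omega\tau}\zeta_\pm.\tag{IV.7}$$

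The geometry is recovered from

$$2\omega\,\Delta u=\zeta_++\xi_-,\qquad 2\omega\,\Delta v=\xi_++\zeta_-,\tag{IV.8}$$

which on the constraint surface imply

$$4\omega^2\kappa^2x=c_++c_-+\xi_+\xi_-+\zeta_+\zeta_-.\tag{IV.9}$$

For two vacua $c_\pm=\kappa^2$, so $\xi_\pm$ and $\zeta_\pm$ have a common sign $s_\pm$. With a suitable origin of time,

$$x(\tau)=\frac{1+s_+s_-\cosh2\omega\tau}{2\omega^2}.\tag{IV.10}$$

There are four channels $(s_+,s_-)$:

1. $W=(+,+)$ is the wall $R=\omega^{-1}\cosh\omega\tau$.
2. $\overline W=(-,-)$ is its mirror.
3. $V_2=(-,+)$ has $x\le0$ and reaches $x=0$ once. At that point $\Delta u=\Delta v=0$, $u_j=\xi_-/\kappa>0$ and $v_j=\zeta_-/\kappa>0$. Thus $R=0$ and $\sigma_1=\sigma_2=+1$, so vacuum 2 fills all of space. This is the initial configuration used for vacuum decay in Ref. [2].
4. $V_1=(+,-)$ is the same with $\sigma_1=\sigma_2=-1$, so vacuum 1 fills all of space.

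## V. QUANTUM MECHANICS

We represent eq. (III.1) on $L^2(\mathbb R^2,du_1du_2)$ by

$$\hat v_1=igh_1\frac{\partial}{\partial u_1},\qquad \hat v_2=-igh_2\frac{\partial}{\partial u_2},\qquad g=2G\hbar.\tag{V.1}$$

Reordering the factors of a real quadratic polynomial changes the operator by an imaginary constant. Hermiticity therefore selects the symmetric ordering for $\hat H$ and $\hat C$. Symmetric ordering commutes with linear changes of variables, so eqs. (IV.6)–(IV.8) hold as operator identities.

In the representation which diagonalizes $\hat\zeta_+$ and $\hat\zeta_-$,

$$\hat E_\pm=\hbar\nu_\pm+i\hbar\left(\zeta_\pm\frac{\partial}{\partial\zeta_\pm}+\frac12\right),\tag{V.2}$$

where

$$\nu_\pm=\frac{c_\pm}{\hbar d_\pm}=\pm\frac{1}{2g\omega}\left[\frac{k_2}{\omega\pm\lambda_2}-\frac{k_1}{\omega\pm\lambda_1}\right].\tag{V.3}$$

These are commuting self-adjoint generators of dilations. The three obstacles of Ref. [2] are thus removed. The signs label quadrants of one phase space, the constraints are differential operators, and their ordering is fixed.

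The Wheeler–DeWitt equations $\hat H\Psi=\hat C\Psi=0$ have the four solutions

$$\Psi^{\rm past}_s=\prod_\pm\Theta(s_\pm\zeta_\pm)\,|\zeta_\pm|^{-\frac12+i\nu_\pm},\tag{V.4}$$

where $\Theta$ is the step function. Diagonalizing $\hat\xi_\pm$ instead gives a second basis,

$$\Psi^{\rm fut}_{s'}=\prod_\pm\Theta(s'_\pm\xi_\pm)\,|\xi_\pm|^{-\frac12-i\nu_\pm}.\tag{V.5}$$

Appendix A shows that there are no other solutions, even among distributions. It also shows that both bases are orthonormal in the inner product defined by group averaging [20]. The physical Hilbert space is $\mathbb C^4$.

The labels keep their geometrical meaning in the quantum theory. In Appendix A we prove the strong operator limits, as $\tau\to+\infty$,

$$\Theta(\Delta\hat u(\tau))\to\Theta(\hat\xi_-),\qquad \Theta(\Delta\hat v(\tau))\to\Theta(\hat\xi_+),\qquad \Theta(\hat x(\tau)-x_0)\to\Theta(\hat\xi_+\hat\xi_-),\tag{V.6}$$

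for every real $x_0$. As $\tau\to-\infty$ the limits are $\Theta(\hat\zeta_+)$, $\Theta(\hat\zeta_-)$ and $\Theta(\hat\zeta_+\hat\zeta_-)$. All of them commute with the constraints. In particular, $\Psi^{\rm fut}_W$ is the state which certainly ends as an arbitrarily large wall of positive tension.

The spectrum of $\hat x$ is the whole real line. The half-line $x<0$ acts as a reservoir from which probability can reach $R=0$. A similar extension of the squared scale factor is used in quantum cosmology [21].

## VI. EXACT TUNNELING AND VACUUM DECAY

The bases (V.4) and (V.5) are related by a Fourier transform, which we evaluate in Appendix B. The probability of passing from channel $s$ to channel $s'$ is

$$\boxed{\;\mathcal P(s\to s')=\prod_\pm\frac{1}{1+\exp\left(-s_\pm s'_\pm B_\pm/\hbar\right)},\qquad B_\pm=\frac{2\pi c_\pm}{|d_\pm|}\;}\tag{VI.1}$$

No approximation has been made. We now examine this formula case by case.

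Consider first two de Sitter vacua. Then $\omega>|\lambda_j|$ and

$$B_\pm=\frac{\pi\kappa}{2G\,\omega\,(\omega\pm\lambda_1)(\omega\pm\lambda_2)}.\tag{VI.2}$$

Appendix D shows that $B_+$ is the instanton exponent for the decay of vacuum 2, and $B_-$ the one for vacuum 1. Starting from $V_2$, the probabilities of ending in $V_2$, $W$, $\overline W$ and $V_1$ are respectively

$$\frac1Z,\qquad \frac{e^{-B_+/\hbar}}{Z},\qquad \frac{e^{-B_-/\hbar}}{Z},\qquad \frac{e^{-(B_++B_-)/\hbar}}{Z},\tag{VI.3}$$

with $Z=(1+e^{-B_+/\hbar})(1+e^{-B_-/\hbar})$. The first two entries prove eq. (I.2). Neither the signs $\sigma_j$ nor the sign of $h_2-h_1$ enters the derivation, so heavy walls and upward transitions are included.

Equation (V.3) gives $(B_--B_+)/\hbar=\mathcal S_1-\mathcal S_2$, where $\mathcal S_j=\pi/(G\hbar h_j)$ is the horizon entropy. Since $\mathcal P(V_1\to W)=e^{-B_-/\hbar}/Z$, we find

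$$e^{\mathcal S_2}\,\mathcal P(V_2\to W)=e^{\mathcal S_1}\,\mathcal P(V_1\to W).\tag{VI.4}$$

Detailed balance was known for the exponents [9,22]. Here it is an identity between normalized probabilities.

Equation (I.2) also holds with anti-de Sitter vacua. It describes a decay whenever $\omega+\lambda_2>0$. This condition always holds for $h_2>0$, and for $h_2\le0$ it is the usual bound $\kappa<\sqrt{-h_1}-\sqrt{-h_2}$. We assume it from now on, and attach no physical meaning to transitions out of $V_2$ when it fails.

The mirror channel is unphysical. For a downward transition its weight relative to $W$ is the small number $e^{\mathcal S_2-\mathcal S_1}$, but for an upward transition it exceeds that of $W$. It is therefore important that the channel can be removed without changing eq. (I.2).

To remove it, suppose $c_->0$ and solve $E_-=0$ before quantizing. We choose the branch containing $V_2$ and $W$, and fix the gauge $\xi_-=\zeta_-=\sqrt{c_-}$. By eq. (IV.8), a mirror wall would now need $\xi_+,\zeta_+<-\sqrt{c_-}$, and hence $c_+>c_-$. But

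$$c_--c_+=2\omega\kappa\,(k_1-k_2),\tag{VI.5}$$

so there is none for $k_2\le k_1$. What remains is one oscillator with the constraint $E_+=0$. By eq. (IV.9), the signs of $\zeta_+$ and $\xi_+$ are the initial and final signs of $x$. Appendix B then gives

$$\mathcal P(V_2\to W)=\frac{1}{1+e^{B_+/\hbar}},\qquad \mathcal P(V_2\to V_2)=\frac{1}{1+e^{-B_+/\hbar}}.\tag{VI.6}$$

The ratio (I.2) is the same in the two quantizations.

If one side is flat, this reduction is automatic. Let $h_j=0$ and $\sigma_j=+1$. Then $u_jv_j=k_j$ is fixed, and a boost sets $u_j=v_j=\sqrt{k_j}$. By eq. (II.9) the other side carries the whole term $P\dot R$. Moreover $\lambda_j=\omega$, so that $\xi_-=\zeta_-=\kappa\sqrt{k_j}=\sqrt{c_-}$. The calculations of $\{\zeta_+,\xi_+\}$ and $E_+$ in Section IV remain valid with $h_j=0$ and $C=0$. Hence eq. (VI.6) holds, and for $k_1=k_2=1$

$$B_+\big|_{h_1=0}=\frac{\pi\kappa^4}{Gh_2(h_2+\kappa^2)^2},\qquad B_+\big|_{h_2=0}=\frac{\pi\kappa^4}{G|h_1|(|h_1|-\kappa^2)^2}.\tag{VI.7}$$

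These are the two exponents of Ref. [4].

Next, consider a deficit solid angle outside the bubble, $k_1=1$ and $k_2=1-\delta$ with $0<\delta<1$. Related bubbles have been studied classically and semiclassically [23]. Here

$$c_+=\kappa^2\left(1-\frac{\delta}{\delta_c}\right),\qquad \delta_c=\frac{\kappa}{\omega+\lambda_1}<1.\tag{VI.8}$$

For $\delta<\delta_c$, eqs. (IV.8) and (IV.9) show that the channel $V_2$ contains a real bubble of positive tension. It grows to a radius $R_<$ and recollapses, while the wall $W$ has minimum radius $R_>$:

$$R_<=\frac{\sqrt{c_-}-\sqrt{c_+}}{2\omega\kappa},\qquad R_>=\frac{\sqrt{c_-}+\sqrt{c_+}}{2\omega\kappa}.\tag{VI.9}$$

The barrier now lies entirely at positive radius, and the vacuum channel is the limit of this small bubble as $\delta\to0$. If $B$ denotes the value of $B_+$ at $\delta=0$, eq. (VI.6) becomes

$$\mathcal P(V_2\to W)=\left\{1+\exp\left[\frac B\hbar\left(1-\frac{\delta}{\delta_c}\right)\right]\right\}^{-1}.\tag{VI.10}$$

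This remains exact at $\delta=\delta_c$, where the turning points merge and the WKB formula fails. For $\delta>\delta_c$, as long as $c_->0$, it includes reflection above the barrier.

Finally, we return to two de Sitter vacua and write a wave function in terms of the area. The quadrant $u_1,u_2>0$ corresponds to the expanding flat charts of the two spaces. Appendix C shows that, up to normalization, exactly one physical state is supported there. Its wave function is

$$\psi(x)=t_-^{-ix/g}\;{}_2F_1\!\left(\frac12+\frac ig\Big(x-\frac1{h_1}\Big),\;\frac12-i\nu_-;\;1+i(\nu_+-\nu_-);\;1-\frac{t_+}{t_-}\right),\tag{VI.11}$$

where $t_\pm=(\omega\pm\lambda_1)/(\omega\pm\lambda_2)$. With $A_j(x)=1-h_jx$, it satisfies

$$\left[A_1(x)+A_2(x)-\kappa^2x\right]\psi(x)=A_1\!\left(x-\tfrac{ig}2\right)\psi(x-ig)+A_2\!\left(x+\tfrac{ig}2\right)\psi(x+ig).\tag{VI.12}$$

This is the non-local equation $Q=\kappa^2R^2$ of Ref. [2], in the ordering fixed above. The function $\psi$ is entire, so it is regular at the turning points and at both horizons. Equation (VI.12) alone would allow multiplication by any function of period $ig$. That freedom is absent here because the solution space of the differential constraints is four-dimensional.

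This state has $s_+=-1$ in the past and $s'_-=+1$ in the future. It therefore ends in $V_2$ or $W$, with the probabilities (VI.6). It begins in $V_2$, apart from a mirror component of weight $1/(1+e^{B_-/\hbar})$. By eq. (V.6), the net probability carried outward through the sphere $R^2=x_0$ is

$$J=\frac{1}{1+e^{B_+/\hbar}}-\frac{1}{1+e^{B_-/\hbar}}\tag{VI.13}$$

for every $x_0$, the horizons included. It is positive for every downward transition.

When $\lambda_2<0$, the classical wall has $u_2=\lambda_2R+\dot R$, which becomes positive exactly as the wall expands through the parent horizon. This agrees with the point at which bubbles go on shell in Refs. [10,13]. Within the present quantization, eqs. (VI.11) and (VI.13) establish for de Sitter decay the regularity and the horizon flux anticipated in Ref. [13], without a near-horizon approximation.

## VII. CONCLUSION

The reduced dynamics of a wall between two vacua is that of two inverted oscillators. This gives self-adjoint constraints, a complete set of physical states, and the unitary transition probabilities (VI.1). The instanton exponent, previously obtained from the Wheeler–DeWitt equation at leading order, determines the relative nucleation probability exactly. Detailed balance holds without corrections.

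The result has three limits. First, it is exact for the polynomial constraints (II.8), with $R^2$ extended to the real line. Classically equivalent constraints, or another condition at $R=0$, may define a different quantum theory. Second, non-spherical modes and the position of the bubble are absent, so we have not computed the prefactor of a rate per unit four-volume. Third, the constraints are quadratic because both the area and $A_j$ are linear in $R^2$. This fails for a nonzero Schwarzschild mass, and we have not solved that case.

## APPENDIX A: PHYSICAL STATES AND ASYMPTOTIC OBSERVABLES

The $u$, $\zeta$ and $\xi$ representations are related by linear substitutions and partial Fourier transforms. These preserve the Schwartz space $\mathscr S$.

Up to a constant, each real combination of $\hat E_+$ and $\hat E_-$ generates a unitary group of dilations which preserves $\mathscr S$. It is therefore essentially self-adjoint on $\mathscr S$ (Ref. [24], Theorem VIII.10). The same argument applies to $\hat x$ in the $u$ representation.

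The equation $\hat E_+\Psi=0$ says that $\Psi$ is homogeneous of degree $-\frac12+i\nu_+$ in $\zeta_+$. On the line, the homogeneous distributions of a degree $\alpha$ which is not a negative integer are spanned by $\Theta(\pm\zeta)|\zeta|^\alpha$ [25]. Pair $\Psi$ with a test function of $\zeta_-$. The result is a combination of these two distributions, and its coefficients are distributions in $\zeta_-$. They are homogeneous in turn, by $\hat E_-\Psi=0$. Hence eq. (V.4) spans all solutions.

For $\phi\in\mathscr S$ and $n=(n_+,n_-)\in\mathbb R^2$, define in the $\zeta$ representation

$$\phi^{\rm past}_s(n)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty dr_+dr_-\;r_+^{-\frac12-in_+}\,r_-^{-\frac12-in_-}\,\phi(s_+r_+,s_-r_-).\tag{A.1}$$

This is a Fourier transform in $\ln r_\pm$. It extends to a unitary map onto $L^2(\mathbb R^2;\mathbb C^4)$, under which $\hat E_\pm$ becomes multiplication by $\hbar(\nu_\pm-n_\pm)$. For $\phi\in\mathscr S$ the components are Schwartz functions of $n$. The group average therefore converges:

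$$\hbar^2\,\langle\phi,\delta(\hat E_+)\delta(\hat E_-)\chi\rangle=\sum_s\overline{\phi^{\rm past}_s(\nu)}\,\chi^{\rm past}_s(\nu).\tag{A.2}$$

In this inner product the basis (V.4) is orthonormal. The projectors $\Theta(\pm\hat\zeta_+)$ and $\Theta(\pm\hat\zeta_-)$ act by selecting components. The same construction in the $\xi$ representation, with kernels $r_\pm^{-1/2+in_\pm}$, defines $\phi^{\rm fut}_{s'}(n)$ and gives the corresponding statements for the basis (V.5).

To prove eq. (V.6), note that eqs. (II.8) and (IV.8) give

$$4\omega^2\kappa^2\,\hat x(\tau)=e^{2\omega\tau}\hat\xi_+\hat\xi_-+e^{-2\omega\tau}\hat\zeta_+\hat\zeta_-+\hat K,\tag{A.3}$$

where $\hat K$ is a linear combination of $1$, $\hat E_+$ and $\hat E_-$. Thus, on $\mathscr S$,

$$T_\tau\equiv4\omega^2\kappa^2e^{-2\omega\tau}\left(\hat x(\tau)-x_0\right)\longrightarrow T\equiv\hat\xi_+\hat\xi_- .$$

Since $\mathscr S$ is a common core, $f(T_\tau)\to f(T)$ strongly for every bounded continuous $f$ (Ref. [24], Theorems VIII.25 and VIII.20).

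Choose bounded continuous functions $f$ and $w$ such that $|\Theta-f|\le w\le1$ and $w$ is supported in $[-\epsilon,\epsilon]$. Then

$$\limsup_{\tau\to\infty}\left\|\left(\Theta(T_\tau)-\Theta(T)\right)\phi\right\|\le2\,\|w(T)\phi\|.\tag{A.4}$$

The right side tends to zero with $\epsilon$, because zero is not an eigenvalue of $T$. This proves the third limit in eq. (V.6). The first two follow in the same way from $2\omega e^{-\omega\tau}\Delta\hat u(\tau)\to\hat\xi_-$ and $2\omega e^{-\omega\tau}\Delta\hat v(\tau)\to\hat\xi_+$. For $\tau\to-\infty$ the $\hat\zeta_\pm$ terms dominate instead.

## APPENDIX B: BASIC INTEGRAL FOR THE SCATTERING MATRIX

For completeness we derive the matrix of one oscillator [18] in our notation. Since $[\hat\zeta,\hat\xi]=i\hbar d$, the two representations are related by

$$\tilde\phi(\xi)=\frac{1}{\sqrt{2\pi\hbar|d|}}\int d\zeta\;e^{-i\xi\zeta/\hbar d}\,\phi(\zeta).\tag{B.1}$$

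Put $\zeta=sr$, $\xi=s'r'$ and $\varepsilon=ss'\,\mathrm{sgn}\,d$, with $r,r'>0$. We need

$$\lim_{\epsilon\downarrow0}\int_0^\infty dr'\,r'^{\,-\frac12+in}\,e^{-\epsilon r'-i\varepsilon rr'/\hbar|d|}
=\Gamma\!\left(\tfrac12+in\right)\left(\frac{r}{\hbar|d|}\right)^{-\frac12-in}e^{\varepsilon(\pi n/2-i\pi/4)}.\tag{B.2}$$

The regulated integral is bounded by a constant times $r^{-1/2}$, uniformly in $\epsilon$. For $\phi\in\mathscr S$ we may therefore exchange the integrations and remove the regulator. This gives $\phi^{\rm fut}_{s'}(n)=\sum_sS_{s's}(n)\,\phi^{\rm past}_s(n)$, with

$$S_{s's}(n)=\frac{(\hbar|d|)^{in}}{\sqrt{2\pi}}\,\Gamma\!\left(\tfrac12+in\right)e^{\varepsilon(\pi n/2-i\pi/4)}.\tag{B.3}$$

Using $|\Gamma(\frac12+in)|^2=\pi/\cosh\pi n$, we obtain

$$|S_{s's}(n)|^2=\frac{1}{1+e^{-2\pi\varepsilon n}}.\tag{B.4}$$

On physical states $n=c/\hbar d$, so $2\pi\varepsilon n=ss'\,2\pi c/\hbar|d|$. One oscillator gives eq. (VI.6), and the tensor product of two gives eq. (VI.1).

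## APPENDIX C: THE AREA REPRESENTATION

Let $h_j>0$ and $k_j=1$, so that $0<t_-<1<t_+$. In the $u$ representation the operators

$$\zeta_+=(\omega+\lambda_2)(u_1-t_+u_2),\qquad \xi_-=(\omega-\lambda_2)(u_1-t_-u_2)$$

are diagonal. By Appendix A, a solution is a constant multiple of

$$|\zeta_+|^{-\frac12+i\nu_+}\,|\xi_-|^{-\frac12-i\nu_-}\tag{C.1}$$

in each of the four sectors bounded by the lines $\zeta_+=0$ and $\xi_-=0$. The sector $\zeta_+<0<\xi_-$ is the cone $t_-u_2<u_1<t_+u_2$. It is the only one contained in the quadrant $u_1,u_2>0$. Let $\Psi$ be the solution supported on it.

Equation (V.3) gives $g(\nu_+-\nu_-)=1/h_2-1/h_1$. With $t=u_1/u_2$ we can therefore write

$$\Psi=u_1^{-\frac12-\frac{i}{gh_1}}\,u_2^{-\frac12+\frac{i}{gh_2}}\,f(t),\tag{C.2}$$

$$f(t)\propto t^{\frac12+\frac{i}{gh_1}}\,(t_+-t)^{-\frac12+i\nu_+}\,(t-t_-)^{-\frac12-i\nu_-},\qquad t_-<t<t_+ .\tag{C.3}$$

By eq. (V.1), the operators act on $f$ as

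$$\hat x_1=\hat x_2=\hat x=-igt\,\partial_t,\qquad \hat u_2\hat v_1=t^{-1}A_1\!\left(\hat x+\tfrac{ig}2\right),\qquad \hat u_1\hat v_2=t\,A_2\!\left(\hat x-\tfrac{ig}2\right).\tag{C.4}$$

The area wave function is thus

$$\psi(x)=\int\frac{dt}{t}\;t^{-ix/g}f(t).\tag{C.5}$$

It is entire, because $f$ is integrable and has compact support in $(0,\infty)$. Multiplying $f$ by $t^{\pm1}$ replaces $\psi(x)$ by $\psi(x\pm ig)$. The equation $\hat H\Psi=0$ reads

$$\left[A_1(\hat x)+A_2(\hat x)-\kappa^2\hat x\right]f=\left(\hat u_2\hat v_1+\hat u_1\hat v_2\right)f,$$

and its transform is eq. (VI.12). The substitution $t=t_-+(t_+-t_-)y$ turns eq. (C.5) into Euler's integral for the hypergeometric function. This gives eq. (VI.11) up to a constant.

## APPENDIX D: COMPARISON WITH EARLIER EXPONENTS

For $k_j=1$ and $h_1h_2\neq0$, the exponent for the decay of vacuum 2 is, by eq. (V.3),

$$B_+=\frac{\pi}{2G}\left[\frac{1-\lambda_2/\omega}{h_2}-\frac{1-\lambda_1/\omega}{h_1}\right].\tag{D.1}$$

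Let $D=h_2-h_1>0$, $X=\kappa^2/D$ and $Y=(h_1+h_2)/D$. Parke's exponent [5] is

$$B_{\rm P}=\frac{\pi\kappa^4}{GD^3}\;\frac{2}{X^2(Y^2-1)}\left[\frac{1+XY}{\sqrt{1+2XY+X^2}}-1\right].\tag{D.2}$$

The definitions (II.6) and (IV.1) give

$$\sqrt{1+2XY+X^2}=\frac{2\kappa\omega}{D},\qquad 1+XY=\frac{2\kappa(\lambda_1h_2-\lambda_2h_1)}{D^2},\qquad Y^2-1=\frac{4h_1h_2}{D^2}.$$

Hence

$$B_{\rm P}=\frac{\pi}{2Gh_1h_2}\left[\frac{\lambda_1h_2-\lambda_2h_1}{\omega}-D\right]=B_+,\tag{D.3}$$

whatever the sign of $\lambda_2$. Exchanging the vacua sends $(\lambda_1,\lambda_2)$ to $(-\lambda_2,-\lambda_1)$, and so exchanges $B_+$ and $B_-$. For two de Sitter spaces $B_-=B_++\hbar(\mathcal S_1-\mathcal S_2)$, which is the known exponent of the upward transition [22].

The parameter $\gamma$ of Ref. [2] equals $2\lambda_1/\kappa$. The range $0<\gamma<2$, in which that paper disagrees with Parke, is $\lambda_2<0<\lambda_1$. Its Euclidean momentum uses the principal branch of the arctangent on each side. The elementary integral (see also Ref. [9])

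$$\int_0^{1/\omega}dR\;R\,\arctan\frac{\sqrt{1-\omega^2R^2}}{|\lambda|R}=\frac{\pi}{4\omega(\omega+|\lambda|)}\tag{D.4}$$

then gives the exponent

$$\frac{\pi}{2G\omega}\left[\frac1{\omega+\lambda_1}+\frac1{\omega-\lambda_2}\right]=\hbar\mathcal S_2-B_+ .\tag{D.5}$$

This is the magnitude of the instanton action without the background subtraction, consistent with its reading in Ref. [2] as creation from nothing. That calculation keeps $\sigma_2=-1$ throughout, and so cannot start from vacuum 2. In the variables $u_2,v_2$ both signs belong to one plane, and the decay exponent is $B_+$ in this range as well.
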